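\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{example}[thm]{Example}
\newenvironment{exmp}{\begin{example}\rm}{\end{example}}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\def\eps{\varepsilon}

\title{Nowhere Analyticity of Entropy Rate\\ of Quantum Hidden Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}\maketitle

\begin{abstract}
Han and Marcus proved that the entropy rate of a positive hidden Markov
chain is an analytic function of its parameters. We study the same
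question for quantum hidden Markov chains, also known as finitely
correlated states. Under strict positivity the von Neumann entropy rate
is always infinitely differentiable, and in fact Gevrey of order $2$. It
is analytic if and only if the output algebra is commutative, and
otherwise the order $2$ cannot be lowered. Our main result is that if the
output algebra is noncommutative and contains one classical symbol, then
the entropy rate is analytic at \emph{no} point of the parameter space.
This happens already for a Markov chain with two states that emits
either a qubit or a blank.
\end{abstract}

\section{Introduction}

A hidden Markov chain with $B$ states can be described by a $B\times B$
array of nonnegative vectors $\Delta(i,j)$. The $a$-th coordinate of
$\Delta(i,j)$ is the probability of moving from state $i$ to state $j$
while emitting the symbol $a$. If $\pi$ is the stationary vector, the
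law of $n$ consecutive outputs is
\begin{equation}\label{cq}
\rho_n=\sum_{y_0,\ldots,y_n}\pi(y_0)\,
\Delta(y_0,y_1)\otimes\cdots\otimes\Delta(y_{n-1},y_n).
\end{equation}
If the $\Delta(i,j)$ are positive semidefinite matrices rather than
vectors, the same formula gives the density matrix of a quantum source
with memory.

The general definition, due to Fannes, Nachtergaele and
Werner~\cite{fnw1}, also lets the memory be quantum. Fix two algebras of
block diagonal matrices with their usual traces: the \emph{output
algebra} $\cA=\bigoplus_{a\in I}M_{d_a}$ and the \emph{memory algebra}
$\cB$. A \emph{kernel} is a linear map $\Delta:\cB\to\cA\otimes\cB$ that
preserves Hermiticity. It is \emph{stochastic} if it preserves the trace.
It is \emph{positive} if
$$
X\mapsto\Delta(X)-c\Tr(X)\,1\otimes1
$$
is completely positive for some $c>0$. For $\cB=\C^B$, positivity says
that every $\Delta(i,j)$ is positive definite. The positive stochastic
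kernels form an open convex subset $\cP$ of the real affine space of
stochastic kernels.

For $\Delta\in\cP$ the map $T=(\Tr\otimes{\rm id})\Delta$ fixes a unique
state $\pi$. Apply $\Delta$ to the memory $n$ times, starting from $\pi$,
and then trace out the memory. This gives a state $\rho_n$ on
$\cA^{\otimes n}$. The \emph{entropy rate} is
$$
H(\Delta)=\lim_{n\to\infty}\frac1nS(\rho_n),\qquad
S(\rho)=-\Tr\rho\log\rho .
$$
It is the rate of quantum compression for the source, and the entropy
density of the corresponding spin chain.

Even in the classical case $H$ is hard to evaluate~\cite{bl57}, and much
work has gone into expanding it in power series; see for
instance~\cite{zu05}. Han and Marcus~\cite{hm06} justified such
expansions by proving that $H$ is real analytic on $\cP$ when $\cA$ and
$\cB$ are commutative. Their theorem has since been carried over to
continuous outputs and continuous state spaces~\cite{hm12,td19}.

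The quantum entropy rate was studied in~\cite{fnw2,wo11}, and there are
good reasons to expect it to be analytic too. Each $S(\rho_n)$ is
analytic on $\cP$. The differences $S(\rho_n)-S(\rho_{n-1})$ converge
exponentially fast, by a theorem of Chen, Kato and
Brand\~ao~\cite{ckb20} (see also~\cite{hi26}). And for one-dimensional
quantum Gibbs states with finite range interaction, the free energy is
analytic at all temperatures~\cite{ar69}. On the other hand, cluster
expansions for logarithms of density matrices are known to run into
convergence problems~\cite{kk25,kyl26}, and degenerate density matrices
can destroy the exponential convergence~\cite{nl26}. To our knowledge,
neither smoothness nor failure of analyticity of $H$ on $\cP$ has been
established before.

A $C^\infty$ function is \emph{Gevrey of order $s$} if, on each compact
set, its derivatives of order $k$ are bounded by $C^{k+1}(k!)^s$. Order
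$1$ is the same as real analytic. We call $a\in I$ a \emph{classical
symbol} if $d_a=1$.

\begin{thm}\label{main}
Suppose that $\dim\cB\ge2$.
\begin{enumerate}
\item $H$ is infinitely differentiable on $\cP$, and Gevrey of order $2$.
\item If $\cA$ is commutative, then $H$ is analytic on $\cP$. If $\cA$ is
not commutative, then $H$ is not Gevrey of any order $s<2$.
\item If $\cA$ is not commutative and has a classical symbol, then $H$ is
not analytic at any point of $\cP$.
\end{enumerate}
\end{thm}

Part 3 is the main result. The smallest case is~(\ref{cq}) with $B=2$ and
$\cA=\C\oplus M_2$; one can think of a source that emits either a
polarized photon or no photon. Thus a source with two hidden states and
strictly positive parameters has no phase transition of finite order,
and yet its entropy rate agrees with a convergent power series on no
open set.

\begin{co}\label{cor}
Suppose that $\dim\cB\ge2$.
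\begin{enumerate}
\item Under the hypotheses of Part 3, the Taylor series of $H$ has zero
radius of convergence at a residual set of points of $\cP$.
\item If $\cA=M_d$ with $d\ge3$, then $H$ is not analytic at any kernel in
$\cP$ whose output lies in $\C\oplus M_{d-1}$. In particular it is not
analytic at any classical positive hidden Markov chain.
\end{enumerate}
\end{co}

\begin{proof}
The set of points where all derivatives of each order $k$ are bounded by
$C^{k+1}k!$ is closed by Part 1, and has empty interior by Part 3. Baire's
theorem gives the first claim. For the second, restrict $H$ to kernels
with output in $\C\oplus M_{d-1}$ and apply Part 3.
\end{proof}

We do not know whether Part 3 holds without a classical symbol, for
instance on all of $\cP$ when $\cA=M_d$.

The singularities come from \emph{resonances}: complex parameter values
at which two eigenvalues of a density matrix collide while their
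logarithms differ by $2\pi i$. This is the familiar obstruction to the
convergence of the Magnus series~\cite{ma54}. For a block of $n$ outputs
one expects resonances at distance about $1/n$ from the real parameters.
The difficulty is that $H$ is a limit, in which the singularities of
different blocks might cancel. Han and Marcus used complex singularities
of individual terms to disprove analyticity at certain boundary points,
for chains with an unambiguous symbol~\cite[Section~7]{hm06}, and we owe
that idea to them. In our setting there is no renewal formula to start
from, and the singular terms are algebraic functions of exponentially
large degree.

Sections~\ref{iteration} and~\ref{background} contain background, and
Parts 1 and 2 are proved in Section~\ref{smooth}. The proof of Part 3 has
three steps. In Section~\ref{symbol} we show that analyticity at one
point would spread to a boundary point where only the classical symbol is
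emitted. There $H$ expands in entropies of finitely many quantum outputs.
In Section~\ref{separate} we use the monodromy of their eigenvalues to
show that these entropies cannot cancel each other's singularities. In
Section~\ref{resonance} we produce a singularity.

\section{Iteration on the Memory}\label{iteration}

Throughout, $C,c>0$ and $0<\theta<1$ are constants that may change from
line to line. They are uniform when the kernel ranges over a compact set
of positive kernels.

Write $\Delta=\bigoplus_a\Delta_a$ with
$\Delta_a:\cB\to M_{d_a}\otimes\cB$, and let
$T_a=(\Tr\otimes{\rm id})\Delta_a$. For a word $x=x_1^n=x_1\cdots x_n$ in
the alphabet $I$, let $T_x=T_{x_n}\cdots T_{x_1}$. If $\Delta$ is
positive, then
$$
c\Tr(X)1\le T_aX\le C\Tr(X)1\qquad(X\ge0),
$$
and the same holds for the adjoint $T_a^*$. By Birkhoff's
theorem~\cite{bi57}, these maps strictly contract the Hilbert metric of
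the positive cone. Hence for nonzero $X,X'\ge0$ and a word $x$ of length
$n\ge1$, there is $t>0$ with
\begin{equation}\label{birk}
e^{-C\theta^n}\,t\,T_xX\le T_xX'\le e^{C\theta^n}\,t\,T_xX ,
\end{equation}
and likewise for $T_x^*$.

Any nonzero combination of the $T_a$ with nonnegative coefficients has
\emph{Perron data} $(\Lambda,v,\ell)$. Here $\Lambda>0$ is a simple
eigenvalue, larger than all others in modulus, and $v,\ell\in\cB$ are
positive definite eigenvectors of the map and of its adjoint, with
$\Tr\ell v=1$~\cite{eh78}. If $\Delta$ is positive but not stochastic, we
take the Perron data of $T=\sum_aT_a$ and define $H(\Delta)$ to be the
entropy rate of the stochastic kernel
$$
X\mapsto\Lambda^{-1}(1\otimes\ell^{1/2})\,
\Delta(\ell^{-1/2}X\ell^{-1/2})\,(1\otimes\ell^{1/2}).
$$
This normalization depends analytically on $\Delta$. So if $H$ is
analytic at a point of $\cP$, then it is analytic at that point as a
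function on the open cone of all positive kernels.

The next lemma is due to Chen, Kato and Brand\~ao~\cite{ckb20}. We recall
the proof. A \emph{channel} is a completely positive trace preserving
map, and $I(A:C|B)=S(AB)+S(BC)-S(B)-S(ABC)$.

\begin{lem}\label{cmi}
Let a sequence of outputs be generated from any state of $\cB$ by
channels of the form $\kappa F_k+(1-\kappa)\Gamma_k$. Here $\Gamma_k$ is a
channel, and $F_k$ is a channel that sends all states to the same state.
If $A,B,C$ are consecutive blocks of outputs, then
$$
0\le I(A:C|B)\le2\log(\Tr1_{\cB})\,(1-\kappa)^{|B|}.
$$
\end{lem}

\begin{proof}
We use strong subadditivity and its standard consequences~\cite{lr73}.
Let $B_k$ be the first $k$ outputs of $B$, let $Y_k$ be the memory just
after them, and put $i_k=I(A:Y_k|B_k)$. Then
$i_0\le2\log\Tr1_{\cB}$, and $I(A:C|B)\le i_{|B|}$ by data processing. The
chain rule gives
$$
i_{k+1}\le I(A:B_{k+1}Y_{k+1})-I(A:B_k).
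$$
By joint convexity of relative entropy, the right side is a convex
function of the channel applied to $Y_k$. It vanishes for a constant
channel, and is at most $i_k$ for any channel. So
$i_{k+1}\le(1-\kappa)i_k$.
\end{proof}

Now fix positive definite $v,\ell\in\cB$ with $\Tr\ell v=1$. For a word
$x$ of length $n$, define
$$
\rho_x=\Tr_{\cB}\big[(1\otimes\ell)\,
\Delta_{x_n}\circ\cdots\circ\Delta_{x_1}(v)\big],\qquad
\varphi(x)=\frac{\Tr\rho_x\log\rho_x}{\Tr\rho_x},
$$
where each map acts on the memory. The matrix $\rho_x$ is positive
definite. With $\varphi=0$ on empty words, put
$$
J(x)=\varphi(x_1^n)-\varphi(x_2^n)-\varphi(x_1^{n-1})+\varphi(x_2^{n-1}),
$$
so that $\varphi(x)=\sum_{i\le j}J(x_i^j)$. The following is proved in
Appendix~\ref{app-local}.

\begin{lem}\label{local}
For all words $x$ of length $n$ we have $|J(x)|\le C\theta^n$. Changing
$v$ and $\ell$ changes $\varphi(x)$ by $o(n)$, uniformly in $x$.
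\end{lem}

For a nonzero vector $w=(w_a)$ of nonnegative weights, let
$(\Lambda_w,v_w,\ell_w)$ be the Perron data of $\sum_aw_aT_a$. Then
$$
P_w(x)=w_{x_1}\cdots w_{x_n}\,\Lambda_w^{-n}\Tr(\ell_wT_xv_w)
$$
defines a stationary process on $I$. Summing over all nonempty words, let
\begin{equation}\label{G}
G(w,\Delta)=\sum_xP_w(x)J(x).
\end{equation}
If all $w_a>0$, then
\begin{equation}\label{HG}
H\Big(\bigoplus_aw_a\Delta_a\Big)
=\log\Lambda_w-\sum_aP_w(a)\log w_a-G(w,\Delta).
\end{equation}
Indeed, the $n$-output state of this kernel is the direct sum of the
matrices $w_{x_1}\cdots w_{x_n}\Lambda_w^{-n}\rho_x$, with $\rho_x$ formed
from $v_w$ and $\ell_w$. Its entropy is therefore
$$
n\log\Lambda_w-n\sum_aP_w(a)\log w_a-\sum_{|x|=n}P_w(x)\varphi(x).
$$
By Lemma~\ref{local} we may replace $v_w,\ell_w$ by $v,\ell$ in $\varphi$,
and~(\ref{HG}) follows from stationarity. The point of~(\ref{HG}) is that
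$J$ does not depend on $w$.

\section{Tools from Complex Analysis}\label{background}

We use the two-constants theorem~\cite{ra95} in the following form. Let
$f$ be holomorphic in a complex ball of radius $r$ with real center.
Suppose that $|f|\le M$ in the ball, and $|f|\le\eps\le M$ at its real
points. Then
\begin{equation}\label{two}
|f|\le\sqrt{\eps M}\quad\mbox{in the concentric ball of radius }r/6.
\end{equation}

The next lemma is a standard fact about separate analyticity, going back
to Bernstein; see~\cite{si69}.

\begin{lem}\label{spread}
Let $W\subset\C^k$ be open and connected, and let $Q$ be a real cube with
center $0$. Let $G$ be continuous on $W\times Q$ and holomorphic in the
first variable. If $G$ extends holomorphically to a complex neighborhood
of $(w,0)$ for one $w\in W$, then it does so for every $w\in W$.
\end{lem}

\begin{proof}
Shrink $Q$, and expand $G(w,\cdot)$ in Chebyshev polynomials of $Q$. The
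coefficients $a_\nu(w)$ are holomorphic on $W$, and locally bounded
uniformly in $\nu$. By hypothesis $|a_\nu|\le C\theta^{|\nu|}$ on some
ball in $W$. The three circles theorem, applied along a chain of balls,
gives such a bound near any other point of $W$, with a different
$\theta<1$. The series then converges on a complex neighborhood of $Q$.
\end{proof}

We also need to continue the matrix logarithm. We always start from its
principal branch.

\begin{lem}\label{path}
Let $\rho(t)$, $0\le t\le1$, be a path of invertible matrices with
$\rho(0)$ positive definite. Suppose that the number of distinct
eigenvalues of $\rho(t)$ is constant. Then $\log$, as a holomorphic
function of a matrix variable, continues analytically along the path. At
each time it is given by the functional calculus, with a branch of the
scalar logarithm chosen near each eigenvalue. The same chain of branches
gives the continuation along every path that is uniformly close enough.
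\end{lem}

\begin{proof}
The distinct eigenvalues move continuously and never meet or vanish.
Continue the scalar logarithm along each of them. The last assertion
follows from compactness of $[0,1]$.
\end{proof}

Finally, we recall first order perturbation theory~\cite{ka76}. Let
$\rho$ have two eigenvalues $p_1,p_2$, possibly equal, that are separated
from the rest of its spectrum and have independent eigenvectors. The two
nearby eigenvalues of $\rho+V$ are those of a $2\times2$ matrix
\begin{equation}\label{eff}
\left[\begin{array}{cc}p_1+V_{11}&V_{12}\\V_{21}&p_2+V_{22}\end{array}\right]
+O(\|V\|^2).
\end{equation}
The $V_{ij}$ are the entries of $V$ between these eigenvectors and the
dual ones. The matrix~(\ref{eff}) is holomorphic in any parameters on
which $\rho$, the eigenvectors and $V$ depend holomorphically.

\section{Proof of Parts 1 and 2 of Theorem~\ref{main}}\label{smooth}

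\textbf{Proof of Part 1.} Let $h_n=S(\rho_n)-S(\rho_{n-1})$ and
$u_n=h_{n+1}-h_n$. Then $-u_n$ is the conditional mutual information of
outputs $1$ and $n+1$, given those in between. By Lemma~\ref{cmi},
$$
|u_n|\le C\theta^n,\qquad H=h_1+\sum_{n\ge1}u_n .
$$

Fix $\Delta\in\cP$ and a real direction $\Gamma$ of small fixed norm, so
that $\Delta_\pm=(\Delta\pm\Gamma)/2$ are completely positive. For complex
$\zeta$,
$$
\Delta+\zeta\Gamma=(1+\zeta)\Delta_++(1-\zeta)\Delta_- .
$$
Similarly, the stationary vector $\pi(\zeta)$ is holomorphic near $0$, and
since $\pi(0)$ is positive definite, it is a combination of four positive
elements that sum to $\pi(0)$, with coefficients $1+O(|\zeta|)$.
Multiplying out gives
\begin{equation}\label{cone}
\rho_n(\zeta)=\sum_jc_j\,\omega_j,\qquad \omega_j\ge0,\qquad
\sum_j\omega_j=\rho_n(0),\qquad|c_j-1|\le e^{Cn|\zeta|}-1 .
\end{equation}
For $|\zeta|\le c/n$ we have $|c_j-1|\le1/2$. Also $\rho_n(0)\ge c^n1$. So
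the numerical range of $\rho_n(\zeta)$ lies in the right half plane, with
moduli between $c^n/2$ and $3/2$, and the trace norm of $\rho_n(\zeta)$ is
at most $3/2$. Hence $S(\rho_n(\zeta))$ is holomorphic and bounded by $Cn$
on this disc.

By~(\ref{two}), $|u_n|\le C\theta^n$ on a disc $|\zeta|\le c/n$, with new
constants. Cauchy's estimate now gives
$$
\sum_n|\partial_\Gamma^ku_n|\le C\,k!\sum_n(n/c)^k\theta^n\le C^{k+1}(k!)^2 .
$$
This is uniform in $\Gamma$ and locally uniform in $\Delta$. Polarization
bounds the mixed derivatives at the cost of a factor $e^k$. This proves
Part 1, and shows that all derivatives of $h_n$ converge to those of $H$.

\begin{exmp}
Part 1 applies whenever the $k$-step kernel is positive for some $k$. For
instance, let $\Delta$ be any channel with $\cA=M_d$ such that $T^n$
converges to $\Tr(\cdot)\pi$ with $\pi$ positive definite. This includes
the injective matrix product states. Replace each output independently by
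the maximally mixed state with probability $\eps>0$. The $k$-step kernel
then dominates $(\eps/d)^k\,1\otimes T^k$, so it is positive for large
$k$. Thus the entropy rate is $C^\infty$ in the noise level
$0<\eps\le1$.
\end{exmp}

\noindent\textbf{Proof of Part 2.} First let $\cA$ be commutative. We
follow~\cite{hm06}, which treats commutative $\cB$. Let
$f_a(X)=T_aX/\Tr T_aX$. The Hilbert and Euclidean metrics are equivalent
on compact sets of positive definite states. So for some $k$, every
$k$-fold composition of the $f_a$ has Lipschitz constant at most $1/4$ on
the set of states. It follows that, for all complex kernels in a small
ball, these compositions map a small complex neighborhood of the set of
states into itself, and all denominators met on the way lie in a compact
subset of the right half plane.

With $\ell=1$, the scalar $\rho_x$ is a product of such denominators. So
$J(x)$ is holomorphic and bounded by $C|x|$ on the ball. By
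Lemma~\ref{local} and~(\ref{two}), $|J(x)|\le C\theta^{|x|}$ on a smaller
ball. Take all weights equal to $1$. As in~(\ref{cone}),
$\sum_{|x|=n}|P_w(x)|\le Ce^{Cnr}$ on the ball of radius $r$. For small $r$
the series~(\ref{G}) converges uniformly, and $H=-G$ is analytic.

Now let $\cA$ be noncommutative, with matrix units $E_{12},E_{21}$ in one
of its blocks. Put
$$
\sigma=Z^{-1}\diag(e^t,e^{-t},1,\ldots,1),\qquad X=Z^{-1/2}(E_{12}+E_{21}),
$$
where $Z=Z(t)$ makes $\Tr\sigma=1$. Let $\pi$ be the maximally mixed state
of $\cB$, and let $u\in\cB$ be Hermitian with $\Tr u=0$ and $\Tr u^2=1$.
Fix a small $\delta>0$ and define
$$
\Delta(Y)=\Tr(Y)\,(\sigma\otimes\pi+\eps X\otimes u)
+\delta\Tr(uY)\,X\otimes(\pi+u).
$$
For small $t$ and $\eps$ this is an analytic family in $\cP$. The state
$\rho_n$ is a sum over collections of disjoint intervals of lengths at
least $2$. An interval of length $r$ carries
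$\eps\delta^{r-1}X^{\otimes r}$, and every other site carries $\sigma$.

Write $\rho_n=\sigma^{\otimes n}+\eps V+\eps^2V'+\cdots$, and let $p_i$ be
the diagonal entries of $\sigma^{\otimes n}$. Since $V'$ has zero
diagonal,
$$
\partial_\eps^2S(\rho_n)\big|_{\eps=0}
=-\sum_{i,j}|V_{ij}|^2\,\frac{\log p_i-\log p_j}{p_i-p_j},
$$
where the quotient means $1/p_i$ if $p_i=p_j$. Different intervals
contribute to different entries of $V$. With $\psi(x)=x/\sinh x$, an
interval of length $r$ contributes
$\delta^{2r-2}\sum_{y\in\{\pm1\}^r}\psi(t(y_1+\cdots+y_r))$ to the sum.
Passing to $h_n$ and then to the limit, we get
$$
\partial_\eps^2H\big|_{\eps=0}
=-\sum_{r\ge2}\delta^{2r-2}\sum_{y\in\{\pm1\}^r}
\psi\big(t(y_1+\cdots+y_r)\big).
$$
Each derivative of $\psi$ is bounded on the real line, so we may
differentiate termwise. At $t=0$ the derivatives of order $2j$ of all
nonzero terms have the same sign. The coefficient of $x^{2j}$ in $\psi$ is
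$2(-1)^j\pi^{-2j}\sum_{m\ge1}(-1)^{m-1}m^{-2j}$. Keeping only $r=2j$ and
$y=(1,\ldots,1)$ gives
$$
\big|\partial_t^{2j}\partial_\eps^2H(0,0)\big|\ge c^j\,(2j)!\,(2j)^{2j}
\ge c^j\big((2j)!\big)^2 .
$$
Gevrey classes are preserved by analytic substitutions, so Part 2
follows.

\section{Chains with a Classical Symbol}\label{symbol}

From here on, $0\in I$ is a classical symbol and $1\in I$ has
$d_1=d\ge2$. We assume that $H$ is analytic at some positive kernel
$\Delta$, and we will reach a contradiction in Section~\ref{resonance}.

Write $E=\Delta_0=T_0$ and $K=\Delta_1$, and let $N=\dim\cB$. Rescale
$\Delta$ so that $E$ has Perron eigenvalue $\lambda_0=1$. Let
$\lambda_1,\ldots,\lambda_{N-1}$ be the other eigenvalues, in order of
decreasing modulus. The set where $H$ is analytic is open. So after a
small perturbation of $E$ we may assume the following.
\begin{enumerate}
\item[(E1)] The eigenvalues are distinct, and
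$\lambda_\mu^q=\tau^{k_\mu}$ for $\mu\ge1$. Here $q$ and the $k_\mu$ are
positive integers, and $\tau\in(0,1)$ is transcendental.
\item[(E2)] Either $|\lambda_1|>|\lambda_\mu|$ for all $\mu\ge2$, or else
$\lambda_2=\bar\lambda_1$, $\lambda_1^2\notin\mathbb{R}$, and
$|\lambda_1|>|\lambda_\mu|$ for all $\mu\ge3$.
\end{enumerate}
To arrange this, first make the eigenvalues distinct. Then keep the
eigenvectors fixed and move the eigenvalues other than $1$, respecting
complex conjugation, so that their arguments are rational multiples of
$\pi$ and their moduli are rational powers of $1/e$.

We now fix every component of $\Delta$ except $K$. We use the Perron
eigenvectors $v,\ell$ of $E$ in the definitions of $\rho_x$, $\varphi$ and
$J$. Let $\cK$ be the complex vector space of all linear maps
$\cB\to M_d\otimes\cB$. Its \emph{real} points are the maps that preserve
Hermiticity. In an eigenbasis $e_0=v,e_1,\ldots,e_{N-1}$ of $E$, write
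$K(e_\mu)=\sum_\nu K_{\mu\nu}\otimes e_\nu$. The entries of the matrices
$K_{\mu\nu}\in M_d$ are independent coordinates on $\cK$.

A \emph{configuration} of size $|g|=n$ is a list
$g=(g_1,\ldots,g_{n-1})$ of gaps $g_i\in\{0,1,\ldots,\infty\}$ between $n$
sites. It is \emph{finite} if all gaps are finite, and then it stands for
the word $10^{g_1}1\cdots10^{g_{n-1}}1$. We have
\begin{equation}\label{rho-g}
\rho_g(K)=\sum_{\mu_1,\ldots,\mu_{n-1}}
\lambda_{\mu_1}^{g_1}\cdots\lambda_{\mu_{n-1}}^{g_{n-1}}\;
K_{0\mu_1}\otimes K_{\mu_1\mu_2}\otimes\cdots\otimes K_{\mu_{n-1}0}.
\end{equation}
With $\lambda_0^\infty=1$ and $\lambda_\mu^\infty=0$ for $\mu\ge1$, this
formula makes sense for all configurations. An infinite gap splits
$\rho_g$ into a tensor product. The configurations of size $n$ form a
compact space, on which $\rho_g$ is continuous.

Adding zeros at either end of a word does not change $\rho_x$. So
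$J(x)=0$ if $x$ begins or ends with $0$. For the word of a finite
configuration $g$, we write $J_g$ for $J$ and $\|g\|$ for the largest gap.
Thus $J_g$ is the alternating sum of $\varphi$ over four configurations:
$g$ itself, and $g$ with its first site, its last site, or both removed.

\begin{pr}\label{coeff}
There is a complex ball $U\subset\cK$ with real center, all of whose real
points give positive kernels, such that for every $n$ the function
\begin{equation}\label{cn}
c_n(K)=\sum_{g\ {\rm finite},\ |g|\le n}b_{g,n}(K)\,J_g(K)
\qquad(K\mbox{ real})
\end{equation}
extends holomorphically to $U$. Here the $b_{g,n}$ are entire functions,
bounded on $U$ by $C_n(1+\|g\|)^n$, and $b_{g,n}=\Tr\rho_g$ when $|g|=n$.
\end{pr}

\begin{proof}
Consider the segment of weights from $w^1=(1,1,\ldots,1)$ to
$w^0=(1,0,\ldots,0)$. Let $K$ range over a small real cube. The Perron
eigenvalue and eigenprojection are holomorphic in $w$ near the segment,
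and hence so is each $P_w(x)$. Write $|w|=(|w_a|)_a$. Since the $T_x$ are
positive maps,
$$
\sum_{|x|=n}|P_w(x)|\le C\big(\Lambda_{|w|}/|\Lambda_w|\big)^n .
$$
The ratio on the right tends to $1$ as $w$ approaches the segment. By
Lemma~\ref{local}, the series~(\ref{G}) converges uniformly for $w$ in a
complex neighborhood of the segment. So $G$ is holomorphic in $w$ there,
and continuous in $(w,K)$.

By~(\ref{HG}) and our assumption on $H$, the function $G$ is jointly
analytic near $w^1$ and the center of the cube. By Lemma~\ref{spread} it
is also jointly analytic near $w^0$ and that center. Put
$w=(1,t,0,\ldots,0)$. The Taylor coefficients $c_n(K)$ of $G$ in $t$ are
then holomorphic on a common ball $U$.

It remains to compute them. For the word $x$ of a finite configuration
$g$, we have $P_w(x)=t^{|g|}(\Tr\rho_g+O(t))$. Let $b_{g,n}$ be the
coefficient of $t^n$ in $P_w(x)$; this gives~(\ref{cn}). The powers of $E$
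are bounded and $\Lambda_w=1+O(t)$. So for $|g|\le n$, the function
$P_w(x)$ is bounded by a constant depending on $n$ on the circle
$|t|=c/(1+\|g\|)$. Cauchy's estimate gives the bound on $b_{g,n}$.
\end{proof}

The eigenvalues of $\rho_g(K)$ are algebraic functions of $K$. The next
lemma says that they are as independent as they can be. It is proved in
Appendix~\ref{app-mono}.

\begin{lem}\label{mono}
Let $\mathcal G$ be a finite set of finite configurations of size $n$. For
generic $K$, each $\rho_g(K)$ with $g\in\mathcal G$ has $d^n$ distinct
eigenvalues $p_{g,u}$. Analytic continuation along loops in $\cK$ permutes
all these eigenvalues by the full product of symmetric groups
$\prod_{g\in\mathcal G}{\rm Sym}(d^n)$.
\end{lem}

Let $\Pi_{g,u}$ be the spectral projection of $p_{g,u}$. Let $L_g^\mu$ be
the matrix~(\ref{rho-g}) with the final index $0$ replaced by $\mu$, and
let $R_g^\mu$ be the matrix~(\ref{rho-g}) with the initial index $0$
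replaced by $\mu$. Let $\mathbb F$ be the field of rational functions on
$\cK$. We drop the subscript $g$ when only one configuration is involved.

\begin{co}\label{indep}
In the setting of Lemma~\ref{mono}:
\begin{enumerate}
\item If $\sum_{g,u}m_{g,u}p_{g,u}\equiv0$ with constants $m_{g,u}$, then
$m_{g,u}$ does not depend on $u$.
\item For distinct $u,u',u''$, the ratio $p_u/p_{u'}$ has degree at least
$d^n-1$ over $\mathbb F$, and $p_{u''}$ has degree $d^n-2$ over
$\mathbb F(p_u,p_{u'})$.
\item For $u\ne u'$, neither $\Tr(\Pi_uL^1\Pi_{u'}L^1)$ nor
$\Tr(\Pi_uR^1\Pi_{u'}R^1)$ vanishes identically.
\end{enumerate}
\end{co}

\begin{proof}
For 1, apply a transposition and subtract. For 2, count conjugates. If the
first trace in 3 vanished for one pair, it would vanish for all pairs, and
so would
$$
\Tr\big([\rho,L^1]^2\big)
=-\sum_{u,u'}(p_u-p_{u'})^2\Tr(\Pi_uL^1\Pi_{u'}L^1).
$$
But if only $K_{00}=\sigma$ and $K_{01}=X$ are nonzero, the left side is
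$(\Tr\sigma^4)^{n-1}\Tr([\sigma,X]^2)$, which is not identically zero. The
argument for $R^1$ is the same.
\end{proof}

\section{Absence of Cancellation}\label{separate}

For each configuration $g$, finite or not, choose an algebraic
hypersurface in $\cK$ outside which $\rho_g$ is invertible, has nonzero
trace, and has its maximal number of distinct eigenvalues. Let $\Sigma$ be
the union of these countably many hypersurfaces. Fix a real base point
$K_*\in U\setminus\Sigma$. A path in $U\setminus\Sigma$ starting at $K_*$
will be called \emph{admissible}.

A complex line through a point outside $\Sigma$ meets $\Sigma$ in a
countable set. Hence every loop in $U$ based at $K_*$ can be uniformly
approximated by admissible loops. By Lemma~\ref{path}, every
$\log\rho_g$ continues along every admissible path.

\begin{pr}\label{single}
For every finite configuration $g$, the determinant of $\rho_g$ has no
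zeros in $U$. Moreover, $\log\rho_g$ continues to a single-valued function
on the set of points of $U$ where $\rho_g$ has distinct eigenvalues.
\end{pr}

\begin{proof}
We first show that~(\ref{cn}) can be continued term by term along an
admissible path $\gamma$. Let $g^*$ be a configuration with some infinite
gaps. For each such gap $i$, replace $(\lambda_\mu^{g_i})_{\mu\ge1}$
in~(\ref{rho-g}) by a variable $\eta_i\in\C^{N-1}$. Apply Lemma~\ref{path}
to the four matrices that enter $J_{g^*}$. It shows that $J$ continues
along $\gamma$ as a holomorphic function of $K$ near the path and of small
$\eta_i$.

This function vanishes when any one $\eta_i$ is zero. Near $K_*$ this holds
because $\varphi$ is additive over tensor products, and it persists under
continuation. So the function is $O(\min_i|\eta_i|)$. By compactness of
the space of configurations of a given size,
$$
|J_g|\le C_{n,\gamma}\,|\lambda_1|^{\|g\|}\qquad(|g|\le n),
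$$
uniformly near the path. Thus the continued series~(\ref{cn}) converges
uniformly, and its sum is the holomorphic function $c_n$.

We now prove, by induction on $n=|g|$, that $\det\rho_g$ has no zeros in
$U$ and that $\log\rho_g$ returns to itself along every admissible loop.
This implies the proposition. Let $\gamma$ be such a loop. For finite $g$
of size $n$, continuation along $\gamma$ adds to $\log\rho_g$ a matrix
$$
2\pi i\sum_um_{g,u}\Pi_{g,u},\qquad m_{g,u}\in\mathbb Z .
$$

Only finitely many $g$ have some $m_{g,u}\ne0$. To see this, let $g^*$ be a
configuration of size $n$ with an infinite gap. Then $\log\rho_{g^*}$ is a
sum of logarithms of tensor factors of smaller size, so it returns to
itself. The chain of branches in Lemma~\ref{path} therefore ends with the
principal branch, and the same is true for all $g$ near $g^*$. By
compactness, only finitely many $g$ lie outside all these neighborhoods.

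The function $c_n$ returns to itself, and by induction so do all
logarithms of size less than $n$. Since $b_{g,n}=\Tr\rho_g$ for $|g|=n$,
formula~(\ref{cn}) gives the finite relation
$$
\sum_{|g|=n}\sum_um_{g,u}\,p_{g,u}=0\qquad\mbox{near }K_* .
$$
By Corollary~\ref{indep}, $m_{g,u}=m_g$ is independent of $u$. So $d^nm_g$
is the winding number of $\det\rho_g$ along $\gamma$, and
\begin{equation}\label{traces}
\sum_{|g|=n}m_g\Tr\rho_g(K_*)=0 .
\end{equation}

Suppose that some $\det\rho_h$ with $|h|=n$ has a zero in $U$. In the
complex line through $K_*$ and this zero, choose $\gamma$ to run from $K_*$
to a small circle around the zero, once around it counterclockwise, and
back the same way. By the argument principle all $m_g\ge0$, and $m_h>0$.
This contradicts~(\ref{traces}), since the traces are positive. Hence the
determinants have no zeros in the ball $U$, and all $m_g$ vanish for every
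loop.
\end{proof}

\section{Proof of Part 3 of Theorem~\ref{main}}\label{resonance}

We will contradict Proposition~\ref{single} with a configuration made of
two distant pieces. The first piece is large, and its logarithm has
eigenvalue differences close to a resonance. The second is a pair of
sites, whose gap we tune to make the resonance nondegenerate.

By (E1), a pair with gap $qm$ has matrices $\rho'(K,\tau^m)$ and
$R'(K,\tau^m)$ in the roles of $\rho$ and $R^1$, where $k_0=0$ and
$$
\rho'(K,s)=\sum_{\mu\ge0}s^{k_\mu}K_{0\mu}\otimes K_{\mu0},\qquad
R'(K,s)=\sum_{\mu\ge0}s^{k_\mu}K_{1\mu}\otimes K_{\mu0}.
$$
We write $p'_b$ and $\Pi'_b$ for the eigenvalues and spectral projections
of $\rho'$.

\begin{lem}\label{generic}
For every finite configuration $g$ of large enough size, there is an
algebraic hypersurface $\Sigma'_g\subset\cK$ such that the following holds
for $K\notin\Sigma'_g$. The matrix $\rho_g$ has distinct nonzero
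eigenvalues $p_u$, and $\Tr(\Pi_uL^1\Pi_{u'}L^1)\ne0$ for $u\ne u'$.
Moreover, if $s\in\C$ and
$$
p_u\,p'_b=p_{u'}\,p'_{b'}\ne0\qquad\mbox{with }u\ne u',
$$
then $\rho'(K,s)$ has distinct nonzero eigenvalues,
$\Tr(\Pi'_bR'\Pi'_{b'}R')\ne0$, and this common value is an eigenvalue of
$\rho_g\otimes\rho'$ of multiplicity exactly two.
\end{lem}

\begin{proof}
The assertions about $\rho_g$ alone follow from Lemma~\ref{mono} and
Corollary~\ref{indep}. By Chevalley's theorem, the set of $K$ where the
rest fails is constructible. So it is enough to argue at the generic point
of $\cK$, with $s$ in the algebraic closure of $\mathbb F$. Below,
``bounded'' means bounded independently of $g$.

Let $\beta(K,s)$ be the product of the determinant of $\rho'$, its
discriminant, and
$$
\prod_{b\ne b'}\Tr\big(\adj(p'_b-\rho')\,R'\,\adj(p'_{b'}-\rho')\,R'\big).
$$
This is symmetric in the eigenvalues, so it is a polynomial in $(K,s)$.
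Lemma~\ref{mono} and Corollary~\ref{indep}, for the pair with gap $0$, show
that $\beta(K,1)\not\equiv0$.

Let $x=p_u/p_{u'}=p'_{b'}/p'_b$. If $\beta(K,s)=0$, then $s$ has bounded
degree over $\mathbb F$, and hence so does $x$. For large $|g|$ this
contradicts Corollary~\ref{indep}. So $\beta(K,s)\ne0$, which gives the
first two conclusions.

Next, $s$ is a root of $\prod_{b,b'}(xp'_b-p'_{b'})$, which is a polynomial
in $s$ of bounded degree over $\mathbb F(x)$. This polynomial is not zero.
Otherwise, taking $s=0$, the element $x$ would be a ratio of eigenvalues of
$K_{00}\otimes K_{00}$ and would have bounded degree over $\mathbb F$. So
all the $p'_b$ have bounded degree over $\mathbb F(p_u,p_{u'})$. A third
product $p_{u''}p'_{b''}$ with the same value must have
$u''\notin\{u,u'\}$, because the $p'_b$ are distinct. Then $p_{u''}$ has
bounded degree over $\mathbb F(p_u,p_{u'})$, again contradicting
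Corollary~\ref{indep}.
\end{proof}

\noindent\textbf{Step 1: a complex line.} At a real point of $U$ outside
$\Sigma$, the matrix $\sigma=K_{00}$ is positive definite with distinct
eigenvalues. Let $\sigma_+$ and $\sigma_-$ be the largest and the smallest,
and let $\alpha=\log(\sigma_+/\sigma_-)>0$. Write $(\cdot)_\pm$ for the
corresponding diagonal entries in an eigenbasis of $\sigma$, and put
$$
y=\sum_{\mu:\,k_\mu=k_1}\left(\frac{(K_{0\mu})_+(K_{\mu0})_+}{\sigma_+^2}
-\frac{(K_{0\mu})_-(K_{\mu0})_-}{\sigma_-^2}\right).
$$
For fixed $\sigma$, this is a nonzero polynomial in the other coordinates.
So we may choose the base point $K_*$ outside $\Sigma$ and all the
$\Sigma'_g$, and with $y\ne0$.

Let $K(z)$ be obtained from $K_*$ by multiplying each $K_{0\mu}$,
$\mu\ge1$, by $1+z$. We restrict $z$ to a disc $\mathbb D$ around $0$, of
radius less than $1/2$, whose closure is mapped into $U$. The matrix
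$\sigma$ is constant along this line. For small $s$, the matrix
$\rho'(K(z),s)$ is close to $\sigma\otimes\sigma$, so its continued
logarithm is the principal one. It has simple eigenvalues $p'_\pm$ near
$\sigma_\pm^2$, and first order perturbation theory gives
$$
Y(z,s):=\log p'_+-\log p'_-=2\alpha+(1+z)\,y\,s^{k_1}+O(s^{k_1+1}).
$$
The function $Y$ is holomorphic. It is nonconstant in $z$ for each small
$s\ne0$, and nonconstant in $s$ for each $z\in\mathbb D$. The values
$Y(0,\tau^m)$ are real and positive for large $m$.

\medskip\noindent\textbf{Step 2: a resonance.} Fix a small
$s_1=\tau^{m_1}$. By the open mapping theorem, for every large integer $k$
there are a positive integer $j$ and a point $z_0\in\mathbb D$ with
\begin{equation}\label{res}
kY(z_0,s_1)-j\alpha+2\alpha=2\pi i .
\end{equation}
Indeed, we can choose $j$ so that $((j-2)\alpha+2\pi i)/k$ is within
$O(1/k)$ of $Y(0,s_1)$. Take $k$ large enough for Lemma~\ref{generic} to
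apply to configurations of size at least $2k$. Let $g^*$ consist of $k$
pairs with gap $qm_1$ and $j$ single sites, all separated by infinite
gaps. Then $\log\rho_{g^*}(K(z))$ is holomorphic on $\mathbb D$, and two of
its eigenvalues differ by $kY(z,s_1)-j\alpha$.

For $g=g^*$ or $g$ finite, let $h_u(z)$ be the eigenvalues of
$\log\rho_g(K(z))$, and put
$$
\Xi_g(z,s)=\prod_{u,u'}\big(h_u(z)-h_{u'}(z)+Y(z,s)-2\pi i\big).
$$
This is holomorphic for $z\in\mathbb D$ and small $s$. For finite $g$ this
uses Proposition~\ref{single}: the logarithm is single-valued off a finite
set, and its eigenvalues stay bounded near that set because
$\det\rho_g\ne0$. For $s=0$ or $s=\tau^m$, every factor has imaginary part
$-2\pi$ at $z=0$. So $\Xi_g(\cdot,s)$ is not identically zero.

By~(\ref{res}), $\Xi_{g^*}(z_0,0)=0$. Choose a circle in $\mathbb D$ around
$z_0$ that avoids $\Sigma$ and the zeros of $\Xi_{g^*}(\cdot,0)$. By
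Lemma~\ref{path}, $\Xi_g(\cdot,0)\to\Xi_{g^*}(\cdot,0)$ uniformly on this
circle as $g\to g^*$. So we can fix a finite $g$ near $g^*$ such that
$\Xi_g(\cdot,0)$ has a zero inside the circle. Then
$\Xi_g(\cdot,\tau^m)$ has a zero $z_m$ inside the circle for all large $m$.

The $z_m$ cannot equal the same point $z$ infinitely often. Otherwise
$Y(z,\tau^m)$ would take one value infinitely often, and $Y(z,\cdot)$ would
be constant. Since $\Sigma'_g$ meets our line in a finite set, we can fix a
large $m$ with $K(z_m)\notin\Sigma'_g$. Let $g'$ be the pair with gap $qm$.

Near $z_m$ the $p_u$ and $h_u$ are holomorphic. For some $u,u'$ we have
\begin{equation}\label{collide}
(h_u+\log p'_+)-(h_{u'}+\log p'_-)=2\pi i\qquad\mbox{at }z=z_m ,
\end{equation}
and $u\ne u'$ because $Y$ is close to $2\alpha$. Thus the eigenvalues
$$
P_1=p_up'_+,\qquad P_2=p_{u'}p'_-
$$
of $\rho_g\otimes\rho_{g'}$ agree at $z_m$, and Lemma~\ref{generic}
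applies. The function $f_0=P_1-P_2$ is not identically zero. If it were,
then~(\ref{collide}) would hold near $z_m$, and $\Xi_g(\cdot,\tau^m)$ would
vanish identically.

\medskip\noindent\textbf{Step 3: a branch point.} Join $g$ and $g'$ by a
gap of length $r$. The resulting finite configuration has the matrix
$$
\rho^{(r)}=\rho_g\otimes\rho_{g'}
+\sum_{\mu\ge1}\lambda_\mu^r\,L_g^\mu\otimes R_{g'}^\mu
=\rho_g\otimes\rho_{g'}+\lambda_1^r\big(V+o(1)\big),
$$
as $r\to\infty$ in a fixed residue class modulo $q$. In the first case of
(E2), $V=L^1_g\otimes R^1_{g'}$. In the second case,
$V=L^1_g\otimes R^1_{g'}+\xi L^2_g\otimes R^2_{g'}$, where
$\xi=(\lambda_2/\lambda_1)^r$ takes at least three values as the residue
class varies.

Let $V_{12},V_{21}$ be the entries of $V$ between the eigenvectors of $P_1$
and $P_2$. At $z_m$, the term $L^1_g\otimes R^1_{g'}$ contributes to
$V_{12}V_{21}$ the number
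$$
\Tr(\Pi_uL^1\Pi_{u'}L^1)\,\Tr(\Pi'_+R'\Pi'_-R'),
$$
which is nonzero by Lemma~\ref{generic}. In the second case of (E2) this is
the constant term of $V_{12}V_{21}$, viewed as a polynomial of degree at
most two in $\xi$. So we can choose the residue class to make
$V_{12}V_{21}\ne0$ at $z_m$.

Take a small closed disc $D$ around $z_m$ with these properties:
\begin{itemize}
\item on $D$, the values $P_1,P_2$ lie in a fixed disc that avoids $0$ and
all other eigenvalues of $\rho_g\otimes\rho_{g'}$;
\item $V_{12}V_{21}\ne0$ on $D$;
\item $\partial D$ avoids $\Sigma$ and the zeros of $f_0$.
\end{itemize}
By~(\ref{eff}), for large $r$ the two eigenvalues of $\rho^{(r)}$ in the
fixed disc are those of a holomorphic matrix
$$
\left[\begin{array}{cc}a&b\\b'&a'\end{array}\right],\qquad
a-a'=f_0+o(1),\qquad bb'=\lambda_1^{2r}\big(V_{12}V_{21}+o(1)\big).
$$
In particular, $bb'$ has no zeros in $D$.

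By~(\ref{collide}), there is a branch $\Log$ on the fixed disc such that
$\log(\rho_g\otimes\rho_{g'})$ assigns $\Log P_1+2\pi i$ to $P_1$ and
$\Log P_2$ to $P_2$. By Proposition~\ref{single}, $\log\rho^{(r)}$ is
single-valued on $D$ minus a finite set. To each of our two eigenvalues it
assigns $\Log$ plus an integer multiple of $2\pi i$. The unordered pair of
integers is locally constant, hence constant. By Lemma~\ref{path} it equals
$\{1,0\}$ on $\partial D$ for large $r$.

The two eigenvalues are therefore distinguished by their integers. Let $f$
be the one with integer $1$ minus the one with integer $0$. Then $f$ is
single-valued and bounded, so it is holomorphic on $D$. Also $f=f_0+o(1)$
on $\partial D$, and $f^2=(a-a')^2+4bb'$. Hence
$$
\big(f+(a-a')\big)\big(f-(a-a')\big)=4bb'
$$
has no zeros in $D$. But the first factor equals $2f_0+o(1)$ on
$\partial D$, and $f_0(z_m)=0$. By Rouch\'e's theorem the first factor has
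a zero in $D$. This contradiction completes the proof of
Theorem~\ref{main}.

\section*{Appendices}\appendix

\section{Proof of Lemma~\ref{local}}\label{app-local}

Let $\bar\rho_x=\rho_x/\Tr\rho_x$, so that
$\varphi(x)=\log\Tr\rho_x-S(\bar\rho_x)$. We may assume that $n$ is large.
The four traces entering $J(x)$ have the form
$\Tr(\ell'T_{x_2^{n-1}}v')$, with two choices of $v'$ and two of $\ell'$.
By~(\ref{birk}), the alternating sum of their logarithms is $O(\theta^n)$.

For the entropies, we first put $\bar\rho_x$ in the form required by
Lemma~\ref{cmi}. Let $\ell_n=\ell$ and $\ell_{k-1}=T_{x_k}^*\ell_k$. Then
$\bar\rho_x$ is generated by the channels
$$
X\mapsto(1\otimes\ell_k^{1/2})\,
\Delta_{x_k}(\ell_{k-1}^{-1/2}X\ell_{k-1}^{-1/2})\,(1\otimes\ell_k^{1/2}),
$$
from the state proportional to $\ell_0^{1/2}v\ell_0^{1/2}$. Since
$\ell_{k-1}\le C\Tr(\ell_k)1$, the $k$-th channel dominates
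$X\mapsto(c/C)\Tr(X)\,1\otimes\ell_k/\Tr\ell_k$ in the completely positive
order. So Lemma~\ref{cmi} applies with $\kappa$ independent of $x$.

Divide the positions $1,\ldots,n$ into three consecutive blocks $A,B,C$ of
about equal length. Each of the four words occupies $A'BC'$, where $A'$ is
$A$ with or without position $1$, and $C'$ is $C$ with or without position
$n$. For each word, Lemma~\ref{cmi} gives
$$
S(A'BC')=S(A'B)+S(BC')-S(B)+O(\theta^n).
$$

Tracing out $C'$ replaces $\ell$ by its image under about $n/3$ of the maps
$T_a^*$. By~(\ref{birk}) and complete positivity, the two choices of $C'$
give marginals on $A'B$ that bound each other up to a factor
$e^{O(\theta^n)}$. So they are at trace distance $O(\theta^n)$. Fannes'
inequality~\cite{fa73} says that states in dimension $M$ at trace distance
$\eps\le1/e$ have entropies that differ by at most $\eps\log(M/\eps)$.
Hence $S(A'B)$ is independent of $C'$ up to $O(\theta^n)$, with a new
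$\theta$. In the same way $S(BC')$ is independent of $A'$, and $S(B)$ is
independent of both, up to the same error. The alternating sum is therefore
$O(\theta^n)$.

Finally, changing $v$ and $\ell$ changes $\log\Tr\rho_x$ by $O(1)$. Tracing
out $\lceil\sqrt n\rceil$ sites at each end changes $S(\bar\rho_x)$ by
$O(\sqrt n)$. By~(\ref{birk}) and Fannes' inequality, the entropy of the
remaining marginal depends on $v$ and $\ell$ only by $o(n)$.

\section{Proof of Lemma~\ref{mono}}\label{app-mono}

Let $\mathcal D\subset\cK$ be the linear subspace on which
$$
K_{00}=\diag(\sigma_a),\quad K_{01}=\diag(l_a),\quad
K_{10}=\diag(r_a),\quad K_{11}=\diag(m_a),
$$
with $1\le a\le d$, and all other $K_{\mu\nu}$ are zero. Write
$\lambda=\lambda_1$, which is transcendental by (E1). On $\mathcal D$ the
matrix $\rho_g$ is diagonal, with entries $p_{g,y}$ indexed by words
$y\in\{1,\ldots,d\}^n$. The polynomial $p_{g,y}$ is homogeneous in each
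group of variables $(\sigma_a,l_a,r_a,m_a)$, of degree equal to the number
of letters $a$ in $y$. Its part of degree $0$ in $l$ is
$\prod_k\sigma_{y_k}$. Its part of degree $1$ in $l$ is
\begin{equation}\label{string}
\sum_{i<j}\lambda^{g_i+\cdots+g_{j-1}}\;
l_{y_i}m_{y_{i+1}}\cdots m_{y_{j-1}}r_{y_j}\prod_{k\notin[i,j]}\sigma_{y_k}.
\end{equation}

\medskip\noindent\textbf{The diagonal entries are distinct.} We use a
device from the reconstruction of strings from their substring
compositions~\cite{ac15}. Set all $\sigma_a=1$ and all $m_a=m$. We work in
the ring $\mathbb Z[m^{\pm1},\lambda^{\pm1}]$, with the involution $*$ that
inverts $m$ and $\lambda$. Put
$$
t_j=m^j\lambda^{g_1+\cdots+g_{j-1}},\qquad
Q_a(y)=\sum_{j:\,y_j=a}t_j,\qquad Q=\sum_jt_j .
$$
The coefficient of $l_ar_b$ in~(\ref{string}) is $f_{ab}/m$, where $f_{ab}$
is the sum of $t_j/t_i$ over $i<j$ with $y_i=a$ and $y_j=b$. We have
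$$
Q_a^*Q_b=f_{ab}+f_{ba}^*+\delta_{ab}\,\#\{j:y_j=a\}.
$$
Summing over $a$, we see that $p_{g,y}$ determines $Q^*Q_b(y)$ for every
$b$. Since $Q$ depends only on $g$, the polynomials $p_{g,y}$ for fixed $g$
are distinct. This proves the first assertion of the lemma.

\medskip\noindent\textbf{Neighboring words give an irreducible difference.}
Let $y,y'$ differ only at position $i$, with $y_i=a$ and $y'_i=b$, and let
$F=p_{g,y}-p_{g,y'}$. For $n=1$ this is linear, so let $n\ge2$. Suppose
that $F$ is a product of two homogeneous factors of positive degree. At
$l=0$, $F$ is a nonzero polynomial in $\sigma$ alone. So at $l=0$ each
factor is a homogeneous polynomial of positive degree in $\sigma$ alone.
Then the part of $F$ of degree $1$ in $l$ vanishes at $\sigma=0$. This
contradicts~(\ref{string}), where the term running from position $1$ to
position $n$ survives and is different for $y$ and $y'$. So $F$ is
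irreducible.

\medskip\noindent\textbf{It divides no other difference.} Suppose that $F$
divides $p_{h,z}-p_{h,z'}$, where $h$ is finite of size $n$ and $z\ne z'$.
Both polynomials have degree $n$, so they are proportional. The words
$y,y'$ have different letter counts. Comparing multidegrees, and then
setting $l=0$, we get
$$
p_{h,z}=p_{g,y},\qquad p_{h,z'}=p_{g,y'},
$$
after exchanging $z$ and $z'$ if necessary. Let $\tilde t_j$, $\tilde Q_a$
and $\tilde Q$ be formed from $h$. Subtracting the two resulting identities
for $Q^*Q_a$ gives
$$
Q^*\,t_i=\tilde Q^*\,\big(\tilde Q_a(z)-\tilde Q_a(z')\big).
$$
In each of $Q^*$ and $\tilde Q^*$, the highest and lowest powers of $m$
differ by $n-1$. So the last factor involves only one power of $m$, and it
equals $\pm\tilde t_j$ for some $j$. Thus $Q$ and $\tilde Q$ differ by a
signed monomial factor. Both have lowest term $m$, so $Q=\tilde Q$ and
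$h=g$. Hence $z=y$ and $z'=y'$.

\medskip\noindent\textbf{A transposition.} Let $g\in\mathcal G$. Let $c$ be
the product of the two polynomials $p$ belonging to the parts of $(g,y)$
before and after position $i$, where an empty part gives $1$. It is nonzero
and has degree less than $n$, so $F$ does not divide it. We can therefore
choose $K^\circ\in\mathcal D$ with $F=0$ and $c\ne0$, at which no other two
eigenvalues of any one $\rho_h$, $h\in\mathcal G$, coincide.

Near $K^\circ$ in $\cK$, all these eigenvalues are holomorphic except
possibly the two belonging to $(g,y)$ and $(g,y')$. The square of the
difference of these two is holomorphic. Add $sE_{ab}+s'E_{ba}$ to
$K^\circ_{00}$. By~(\ref{eff}), the squared difference becomes
$$
4c^2ss'+O\big((|s|+|s'|)^3\big),
$$
which is not the square of a holomorphic function. So the difference itself
is not single-valued near $K^\circ$. Some small loop near $K^\circ$
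therefore exchanges these two eigenvalues and fixes all the others.

The set of points of $\mathcal D$ where every $\rho_h$, $h\in\mathcal G$,
has distinct eigenvalues is connected. On it the eigenvalues are the
polynomials $p_{h,z}$, so their labels are preserved along paths in this
set. Thus the monodromy group contains the permutation that exchanges $y$
and $y'$ for $g$ and fixes everything else. Any two words are joined by a
sequence of changes of one letter. So these transpositions generate the
full product of symmetric groups.

\end{document}
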